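\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint,cite}
\usepackage[margin=1.0in]{geometry}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title[A short proof of polygonal approximation]{Non-local energy forms on quasicircles: A short proof of polygonal approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of a theorem of Creo, Hinz and Lancia, by which non-local energy forms on a quasicircle are generalized Mosco limits of energy forms on inscribed polygons. Measure preserving maps carry all forms to a single $L^2$-space, where their kernels converge almost everywhere. Uniform integrability follows from an inequality that holds for every compactly supported atom free probability measure in the plane. No estimates on the local geometry of the polygons are needed, and three geometric hypotheses of the original theorem can be omitted.
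\tableofcontents
\end{abstract}

\maketitle

\section{Introduction}

We revisit the approximation of non-local energy forms on fractal curves by energy forms on inscribed polygons. Creo, Hinz and Lancia, \cite[Theorem 5.1]{CHL}, established such an approximation for quasicircles, in the sense of Mosco convergence, \cite{Mosco94}, along varying Hilbert spaces, \cite{KS03}. Our aim is a short proof of their theorem that uses only basic measure theory and Hilbert space theory.

The model case is the Koch snowflake $\Gamma$, with dimension $d=\log 4/\log 3$ and natural probability measure $\mu$. By \cite{Jonsson94} the trace space of $H^1(\mathbb{R}^2)$ on $\Gamma$ is the domain of the form
\[\varphi\mapsto\int_\Gamma\int_\Gamma\frac{(\varphi(x)-\varphi(y))^2}{|x-y|^d\,\mu(B(x,|x-y|))}\,\mu(dx)\mu(dy).\]
To describe the trace space on a polygon, the exponent $d$ has to be replaced by $1$. This is the codimension gap of \cite{CHL}. It is bridged there by forms on the pre-fractal polygons $\Gamma_n$ whose kernels have the exponent $1$ up to a multiple of the edge length and the exponent $d$ at larger distances.

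The proof in \cite{CHL} builds on the averaging method of \cite{Hinz09} and treats short and long distances separately. For short distances it needs a doubling property of the polygonal measures $\mu_n$, uniformly in $n$. This is derived from the bounded turning condition, a comparison of adjacent arcs and a counting lemma of Rohde, \cite{Rohde01}. For long distances it needs two-sided comparisons and uniform continuity estimates for the kernels. The $\liminf$-inequality is obtained from edge-wise averages and the Banach--Saks theorem, and the density of Lipschitz functions from the trace and extension theorem in \cite{Jonsson94}.

We use two observations instead. The first, Lemma \ref{L:universal}, is that for $0<\beta\leq 2$ the function
\[(x,y)\mapsto\frac{|x-y|^\beta}{\nu(B(x,|x-y|))}\]
is bounded in $L^{1+\beta/2}(\nu\otimes\nu)$, uniformly over \emph{all} atom free probability measures $\nu$ on a given bounded subset of the plane. This gives uniform integrability at all distances at once, without any doubling property of $\mu_n$. The second, Lemma \ref{L:transport}, is that $\mu_n$ is the image of $\mu$ under a map close to the identity. After composition with these maps all forms live on $L^2(\Gamma,\mu)$, and their kernels converge almost everywhere. The $\liminf$-inequality then follows by monotone convergence, and the $\limsup$-inequality from Vitali's theorem and the density of Lipschitz functions. This density is known, but we include a direct proof, so that trace theory is not needed either.

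The result is Theorem \ref{T:main}. It concerns the same forms, the same range of orders and the same notion of convergence as \cite[Theorem 5.1]{CHL}. We do not need the bounded turning condition, a lower bound on the diameters of the arcs, or the hypothesis that circles centered on $\Gamma$ are $\mu$-null. One point of the statement requires care. The kernels involve a function $\sigma_\alpha$ which the hypotheses of \cite{CHL} restrict only on $\Gamma$, although the approximating forms evaluate it on $\Gamma_n$. With no condition off $\Gamma$ the theorem is false, see Remark \ref{R:counter}. We therefore state the properties of $\sigma_\alpha$ on which the proof in \cite{CHL} relies as Assumption \ref{A:sigma}, and we prove in Lemma \ref{L:models} that they hold for each choice of $\sigma_\alpha$ made in that paper.

Several ingredients are borrowed. Comparing functions over different measures by composition with transport maps is the method of Garc\'ia Trillos and Slep\v{c}ev, \cite{GTS16}. Lemma \ref{L:universal} combines two devices familiar from nonparametric statistics, namely the probability integral transform of a distance, \cite{BD15}, and a covering bound for the mean reciprocal mass of a ball, \cite[Chapter 5]{GKKW02}. Mosco convergence of jump forms has been deduced from the convergence of their kernels before, see \cite{CKK13} for graph approximations and \cite{SU16} for forms on Euclidean space. The criterion in \cite{SU16} asks for a common majorant of the kernels, and Lemma \ref{L:universal} allows us to do without one.

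Section \ref{S:Curves} contains the standing assumptions and the integrability lemma, and Section \ref{S:Polygons} the polygons and the transport maps. The energy forms are defined in Section \ref{S:Forms}, and their convergence is proved in Section \ref{S:Mosco}. The density of Lipschitz functions is verified in Appendix \ref{S:Density}, and the notions of convergence are recalled in Appendix \ref{S:Notions}.

Balls $B(x,r)$ are open, $\mathcal{H}^1$ is the length measure and $\fint$ denotes a mean value. We write $\lip(\Gamma)$ for the Lipschitz functions on $\Gamma$ and $\lip_b(\mathbb{R}^2)$ for the bounded Lipschitz functions on $\mathbb{R}^2$. Kernels are taken to be zero on the diagonal. The letter $c$ stands for positive constants that may change from line to line, but do not depend on $n$ or on the points and radii involved.

\section{Curves and measures}\label{S:Curves}

Throughout, $\Gamma\subset\mathbb{R}^2$ is a Jordan curve of diameter $D$, and $\mu$ is a Borel probability measure with $\supp\mu=\Gamma$. We suppose that, for some $1\leq d\leq s<2$ and $c_\mu>1$,
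\begin{equation}\label{E:scaling}
c_\mu^{-1}\Big(\frac Rr\Big)^d\leq\frac{\mu(B(x,R))}{\mu(B(x,r))}\leq c_\mu\Big(\frac Rr\Big)^s,\quad x\in\Gamma,\quad 0<r\leq R\leq D.
\end{equation}
These conditions are among the standing assumptions of \cite{CHL}, where $\Gamma$ is moreover a quasicircle. By compactness $\inf_{x\in\Gamma}\mu(B(x,D))>0$. Hence \eqref{E:scaling} shows that $\mu$ is atom free and that, for all $x\in\Gamma$,
\begin{equation}\label{E:mass}
\mu(B(x,r))\geq c^{-1}r^s\quad(0<r\leq D)\qquad\text{and}\qquad\mu(B(x,2r))\leq c\,\mu(B(x,r))\quad(r>0).
\end{equation}

The next two lemmas concern general measures and do not use \eqref{E:scaling}. Recall the \emph{probability integral transform}: If a real random variable $X$ has a continuous distribution function $F$, then $F(X)$ is uniformly distributed on $[0,1]$.

\begin{lemma}\label{L:circles}
Let $\nu$ be an atom free Borel probability measure on $\mathbb{R}^2$. Then for $\nu$-a.e.\ $x$ all circles centered at $x$ are $\nu$-null.
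\end{lemma}

\begin{proof}
Two distinct circles meet in at most two points, hence in a $\nu$-null set. Therefore only countably many circles have positive measure. Their centers form a countable set, which is $\nu$-null.
\end{proof}

\begin{lemma}\label{L:universal}
Let $0<\beta\leq2$ and $\kappa:=1+\beta/2$. There is a constant $C$, depending only on $\beta$ and $D$, such that
\begin{equation}\label{E:universal}
\iint\Big(\frac{|x-y|^\beta}{\nu(B(x,|x-y|))}\Big)^\kappa\nu(dy)\nu(dx)\leq C
\end{equation}
for every atom free Borel probability measure $\nu$ on $\mathbb{R}^2$ with $\diam\supp\nu\leq D$.
\end{lemma}

\begin{proof}
Write $F_x(r):=\nu(B(x,r))$ and let $0<r\leq D$. For $\nu$-a.e.\ $x$, Lemma \ref{L:circles} shows that $F_x$ is continuous and is the distribution function of $y\mapsto|x-y|$ under $\nu$. So $y\mapsto F_x(|x-y|)$ is uniformly distributed on $[0,1]$, and since $F_x$ is nondecreasing,
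\begin{equation}\label{E:tail}
\int_{\{y:\,|x-y|\geq r\}}F_x(|x-y|)^{-\kappa}\,\nu(dy)\leq\int_{F_x(r)}^1t^{-\kappa}\,dt\leq\frac2\beta\,F_x(r)^{-\beta/2}.
\end{equation}
Cover $\supp\nu$ by at most $(3D/r)^2$ disjoint half-open squares $P$ of side $r/2$. If $x\in P$, then $P\subset B(x,r)$, so each square contributes at most $1$ to $\int F_x(r)^{-1}\nu(dx)$. By Jensen's inequality,
\begin{equation}\label{E:cover}
\int F_x(r)^{-\beta/2}\,\nu(dx)\leq\Big(\int F_x(r)^{-1}\,\nu(dx)\Big)^{\beta/2}\leq\Big(\frac{3D}{r}\Big)^\beta.
\end{equation}
Now insert $|x-y|^{\beta\kappa}=\beta\kappa\int_0^{|x-y|}r^{\beta\kappa-1}dr$ into \eqref{E:universal}. By Tonelli's theorem, \eqref{E:tail} and \eqref{E:cover}, the left-hand side is at most
\[C:=2\kappa\,(3D)^\beta\int_0^Dr^{\beta(\kappa-1)-1}\,dr<+\infty.\qedhere\]
\end{proof}

\section{Polygonal approximations and transport maps}\label{S:Polygons}

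\begin{assumption}\label{A:partitions}
For each $n$ we are given a finite family $\mathcal{I}_n$ of closed subarcs of $\Gamma$, each with two distinct endpoints, which cover $\Gamma$ and have disjoint interiors. There are numbers $\delta_n\to0$ such that $\diam a\leq\delta_n$ for all $a\in\mathcal{I}_n$.
\end{assumption}

This assumption is in force from now on. Let $e_a$ be the segment joining the endpoints of an arc $a$. As in \cite{CHL} we set
\[\Gamma_n:=\bigcup_{a\in\mathcal{I}_n}e_a\qquad\text{and}\qquad\mu_n:=\sum_{a\in\mathcal{I}_n}\frac{\mu(a)}{\mathcal{H}^1(e_a)}\,\mathcal{H}^1(\,\cdot\,\cap e_a).\]
Then $\mu_n$ is an atom free probability measure with support $\Gamma_n$. The polygon $\Gamma_n$ may intersect itself. It lies in the convex hull of $\Gamma$, so $\diam\Gamma_n\leq D$. Outside a countable set, each $x\in\Gamma$ belongs to exactly one arc $a\in\mathcal{I}_n$ for every $n$, and we write $e_n(x):=e_a$. By convexity,
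\begin{equation}\label{E:close}
|\xi-x|\leq\delta_n,\quad x\in a,\quad\xi\in e_a,\quad a\in\mathcal{I}_n.
\end{equation}

\begin{lemma}\label{L:transport}
There is a continuous map $T_n:\Gamma\to\Gamma_n$ such that $\mu_n=\mu\circ T_n^{-1}$ and $T_n(a)\subset e_a$ for all $a\in\mathcal{I}_n$. In particular, $|T_nx-x|\leq\delta_n$ for all $x\in\Gamma$.
\end{lemma}

\begin{proof}
Let $a\in\mathcal{I}_n$ have the endpoints $v$ and $w$. For $x\in a$ let $a[v,x]$ be the part of $a$ between $v$ and $x$, and set
\[T_nx:=v+\frac{\mu(a[v,x])}{\mu(a)}\,(w-v).\]
Since $\mu$ is atom free, $T_n$ is continuous and fixes $v$ and $w$. By the probability integral transform the fraction is uniformly distributed on $[0,1]$ under $\mu|_a/\mu(a)$. So $T_n$ carries $\mu|_a$ to the uniform measure of mass $\mu(a)$ on $e_a$. Summing over $a$ gives the claim.
\end{proof}

Fix a linear extension operator $E:\lip(\Gamma)\to\lip_b(\mathbb{R}^2)$, for instance Whitney's, \cite[Chapter VI, Theorem 3]{Stein70}, which is the one used in \cite{CHL}. Set $\Phi_nu:=(Eu)|_{\Gamma_n}$ and write $\|\cdot\|$ for the norm of $L^2(\Gamma,\mu)$. By Lemma \ref{L:transport} the map $\varphi\mapsto\varphi\circ T_n$ is a linear isometry of $L^2(\Gamma_n,\mu_n)$ into $L^2(\Gamma,\mu)$, and
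\begin{equation}\label{E:uniform}
\lim_{n\to\infty}(\Phi_nu)\circ T_n=u\quad\text{uniformly on }\Gamma,\qquad u\in\lip(\Gamma).
\end{equation}
In particular, the spaces $L^2(\Gamma_n,\mu_n)$ converge to $L^2(\Gamma,\mu)$ with identification maps $\Phi_n$, see Appendix \ref{S:Notions}. All KS-notions below refer to this convergence.

\begin{lemma}\label{L:KS}
Let $\varphi_n\in L^2(\Gamma_n,\mu_n)$ and $\varphi\in L^2(\Gamma,\mu)$.
\begin{enumerate}
\item[(i)] We have $\varphi_n\to\varphi$ KS-strongly if and only if $\varphi_n\circ T_n\to\varphi$ in $L^2(\Gamma,\mu)$.
\item[(ii)] If $\varphi_n\to\varphi$ KS-weakly, then $\varphi_n\circ T_n\to\varphi$ weakly in $L^2(\Gamma,\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:uniform} we have $\limsup_n\|\varphi_n-\Phi_nu\|_{L^2(\Gamma_n,\mu_n)}=\limsup_n\|\varphi_n\circ T_n-u\|$ for all $u\in\lip(\Gamma)$. Letting $u\to\varphi$ in $L^2(\Gamma,\mu)$ gives (i).

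Given $\psi\in L^2(\Gamma,\mu)$, let $\psi_n\circ T_n$ be its orthogonal projection onto the closed range of the above isometry. For every $u\in\lip(\Gamma)$ we have $\|\psi-\psi_n\circ T_n\|\leq\|\psi-(\Phi_nu)\circ T_n\|\to\|\psi-u\|$. Hence $\psi_n\circ T_n\to\psi$, and $\psi_n\to\psi$ KS-strongly by (i). Now (ii) follows from
\[\langle\varphi_n\circ T_n,\psi\rangle_{L^2(\Gamma,\mu)}=\langle\varphi_n,\psi_n\rangle_{L^2(\Gamma_n,\mu_n)}\to\langle\varphi,\psi\rangle_{L^2(\Gamma,\mu)}.\qedhere\]
\end{proof}

\section{Non-local energy forms and their kernels}\label{S:Forms}

We fix
\begin{equation}\label{E:alpha}
\frac12<\alpha<1+\frac{2-s}{2}
\end{equation}
and set $\beta:=4-2\alpha-s$, so that $0<\beta<2$. Let $\sigma_\alpha:\mathbb{R}^2\times(0,+\infty)\to[0,+\infty)$ be a Borel function with
\begin{equation}\label{E:symbol}
c^{-1}r^{2\alpha-2}\mu(B(x,r))\leq\sigma_\alpha(x,r)\leq c\,r^{2\alpha-2}\mu(B(x,r)),\quad x\in\Gamma,\quad0<r\leq D.
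\end{equation}
The limit form $\mathcal{Q}^\alpha:L^2(\Gamma,\mu)\to[0,+\infty]$ is
\begin{equation}\label{E:Q}
\mathcal{Q}^\alpha(\varphi):=\int_\Gamma\int_\Gamma(\varphi(x)-\varphi(y))^2\,k(x,y)\,\mu(dx)\mu(dy),
\end{equation}
where
\[k(x,y):=\frac{1}{\sigma_\alpha(x,|x-y|)\,\mu(B(x,|x-y|))}.\]
Given cut-off radii $t_n\geq2\delta_n$ with $t_n\to0$, let
\[\varrho_n(\xi,r):=\begin{cases}\sigma_\alpha(\xi,r),&r>t_n,\\ r^{2\alpha-1},&r\leq t_n.\end{cases}\]
The approximating forms $\mathcal{Q}_n^\alpha:L^2(\Gamma_n,\mu_n)\to[0,+\infty]$ are
\begin{equation}\label{E:Qn}
\mathcal{Q}_n^\alpha(\varphi):=\int_{\Gamma_n}\int_{\Gamma_n}\frac{(\varphi(\xi)-\varphi(\eta))^2}{\varrho_n(\xi,|\xi-\eta|)\,\mu_n(B(\xi,|\xi-\eta|))}\,\mu_n(d\xi)\mu_n(d\eta).
\end{equation}

\begin{remark}
In the notation of \cite{CHL}, the forms studied there are obtained by taking $\delta_n=M\omega_1\cdots\omega_n\diam\Gamma$ and $t_n=Ar_n=16\delta_n$.
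\end{remark}

Since \eqref{E:Qn} evaluates $\sigma_\alpha$ on $\Gamma_n$, its values there must be tied to those on $\Gamma$.

\begin{assumption}\label{A:sigma}\mbox{}
\begin{enumerate}
\item[(i)] We have $\sigma_\alpha(\xi,|\xi-\eta|)\geq c^{-1}|\xi-\eta|^{2\alpha-2+s}$ for all $n$ and all $\xi,\eta\in\Gamma_n$ with $|\xi-\eta|>t_n$.
\item[(ii)] For $\mu\otimes\mu$-a.e.\ $(x,y)$ we have $\sigma_\alpha(\xi_n,|\xi_n-\eta_n|)\to\sigma_\alpha(x,|x-y|)$ whenever $\xi_n\in e_n(x)$ and $\eta_n\in e_n(y)$.
\end{enumerate}
\end{assumption}

\begin{remark}
The proof in \cite{CHL} uses stronger forms of both properties. Item (i) follows from the two-sided comparison in \cite[Lemma 5.1 (ii)]{CHL}, together with \eqref{E:mass} and \eqref{E:symbol}, and item (ii) from the locally uniform convergence in \cite[Lemma 5.2 (ii)]{CHL}. Those two statements are derived there by computing with the first function in the next lemma. The second function is the one in the Koch snowflake examples of \cite{CHL}.
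\end{remark}

\begin{lemma}\label{L:models}
Condition \eqref{E:symbol} and Assumption \ref{A:sigma} hold for $\sigma_\alpha(\xi,r)=r^{2\alpha-2}\mu(B(\xi,r))$. If $\mu(B(x,r))$ is comparable to $r^d$ for $x\in\Gamma$ and $r\leq D$, they also hold for $\sigma_\alpha(\xi,r)=r^{2\alpha-2+d}$.
\end{lemma}

\begin{proof}
Condition \eqref{E:symbol} is clear in both cases. Consider the first function. If $\xi\in\Gamma_n$ and $r>t_n\geq2\delta_n$, then by \eqref{E:close} the ball $B(\xi,r)$ contains a ball $B(x,r/2)$ with $x\in\Gamma$, so \eqref{E:mass} gives (i). In (ii) we have $\xi_n\to x$ and $\eta_n\to y$. Hence the indicator of $B(\xi_n,|\xi_n-\eta_n|)$ converges to that of $B(x,|x-y|)$ off a circle centered at $x$, and Lemma \ref{L:circles} and bounded convergence apply. The second function is continuous, and it is at least $D^{d-s}r^{2\alpha-2+s}$ for $r\leq D$.
\end{proof}

Let Assumption \ref{A:sigma} hold. Because $s\geq1$, we have $r^{2\alpha-1}\geq D^{1-s}r^{2\alpha-2+s}$ for $r\leq D$. Thus both branches of $\varrho_n$ obey the same bound,
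\begin{equation}\label{E:rho}
\varrho_n(\xi,|\xi-\eta|)\geq c^{-1}|\xi-\eta|^{2-\beta},\quad\xi,\eta\in\Gamma_n,\quad\xi\neq\eta.
\end{equation}
By Lemma \ref{L:transport} we can write $\mathcal{Q}_n^\alpha$ as an integral over $\Gamma\times\Gamma$,
\begin{equation}\label{E:pullback}
\mathcal{Q}_n^\alpha(\varphi)=\int_\Gamma\int_\Gamma(\varphi(T_nx)-\varphi(T_ny))^2\,k_n(x,y)\,\mu(dx)\mu(dy),
\end{equation}
where $k_n(x,y):=0$ if $T_nx=T_ny$, and otherwise
\[k_n(x,y):=\frac{1}{\varrho_n(T_nx,|T_nx-T_ny|)\,\mu_n(B(T_nx,|T_nx-T_ny|))}.\]

\begin{lemma}\label{L:kernels}
Under Assumption \ref{A:sigma} we have $\lim_{n\to\infty}k_n=k$ $\mu\otimes\mu$-a.e.
\end{lemma}

\begin{proof}
Almost every pair $(x,y)$ satisfies $x\neq y$, Assumption \ref{A:sigma} (ii) and, by Lemma \ref{L:circles}, $\mu(\partial B(x,|x-y|))=0$. For such a pair we have $|T_nx-T_ny|>t_n$ for large $n$, and therefore $\varrho_n(T_nx,|T_nx-T_ny|)\to\sigma_\alpha(x,|x-y|)>0$. By bounded convergence,
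\[\mu_n(B(T_nx,|T_nx-T_ny|))=\mu(\{z:|T_nx-T_nz|<|T_nx-T_ny|\})\to\mu(B(x,|x-y|))>0.\qedhere\]
\end{proof}

The last ingredient concerns the limit form alone. It is a known consequence of the trace theorem \cite[Theorem 1 and Proposition 2]{Jonsson94} and is quoted as such in \cite[Section 4]{CHL}. A direct proof is given in Appendix \ref{S:Density}.

\begin{lemma}\label{L:density}
For any $\varphi\in L^2(\Gamma,\mu)$ with $\mathcal{Q}^\alpha(\varphi)<+\infty$ there are $u_j\in\lip(\Gamma)$ such that $\|\varphi-u_j\|^2+\mathcal{Q}^\alpha(\varphi-u_j)\to0$.
\end{lemma}

\section{Mosco convergence of the energy forms}\label{S:Mosco}

\begin{theorem}\label{T:main}
Suppose that Assumptions \ref{A:partitions} and \ref{A:sigma} hold and that $\alpha$ satisfies \eqref{E:alpha}. Then the forms $\mathcal{Q}_n^\alpha$ in \eqref{E:Qn} converge to the form $\mathcal{Q}^\alpha$ in \eqref{E:Q} in the KS-generalized Mosco sense.
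\end{theorem}

The theorem is the combination of the following two propositions, both stated under its hypotheses. In the first we use Vitali's theorem in this form: On a probability space, a sequence that converges a.e.\ and is bounded in $L^\kappa$ for some $\kappa>1$ converges in $L^1$.

\begin{proposition}\label{P:limsup}\mbox{}
\begin{enumerate}
\item[(i)] For any $u\in\lip_b(\mathbb{R}^2)$ we have $\lim_{n\to\infty}\mathcal{Q}_n^\alpha(u|_{\Gamma_n})=\mathcal{Q}^\alpha(u|_\Gamma)<+\infty$.
\item[(ii)] Any $\varphi\in L^2(\Gamma,\mu)$ is the KS-strong limit of functions $\varphi_n\in L^2(\Gamma_n,\mu_n)$ with
\[\limsup_{n\to\infty}\mathcal{Q}_n^\alpha(\varphi_n)\leq\mathcal{Q}^\alpha(\varphi).\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{L:kernels} the integrands $f_n(x,y):=(u(T_nx)-u(T_ny))^2k_n(x,y)$ in \eqref{E:pullback} converge a.e.\ to $(u(x)-u(y))^2k(x,y)$. Let $L$ be the Lipschitz constant of $u$ and $\kappa=1+\beta/2$. By Lemma \ref{L:transport} and \eqref{E:rho},
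\[\int_\Gamma\int_\Gamma f_n^\kappa\,d\mu\,d\mu\leq c\,L^{2\kappa}\int_{\Gamma_n}\int_{\Gamma_n}\Big(\frac{|\xi-\eta|^\beta}{\mu_n(B(\xi,|\xi-\eta|))}\Big)^\kappa\mu_n(d\xi)\mu_n(d\eta),\]
and this is bounded in $n$ by Lemma \ref{L:universal}. Vitali's theorem gives (i).

For (ii) choose $u_j\in\lip(\Gamma)$ with $\|u_j-\varphi\|\to0$ and $\limsup_j\mathcal{Q}^\alpha(u_j)\leq\mathcal{Q}^\alpha(\varphi)$. If $\mathcal{Q}^\alpha(\varphi)$ is finite, this is possible by Lemma \ref{L:density} and the triangle inequality for $(\mathcal{Q}^\alpha)^{1/2}$; otherwise the second condition is void. By \eqref{E:uniform} and (i) there are $n_1<n_2<\dots$ such that
\[\|(\Phi_nu_j)\circ T_n-u_j\|+|\mathcal{Q}_n^\alpha(\Phi_nu_j)-\mathcal{Q}^\alpha(u_j)|\leq1/j,\quad n\geq n_j.\]
Set $\varphi_n:=\Phi_nu_j$ for $n_j\leq n<n_{j+1}$ and $\varphi_n:=0$ for $n<n_1$. Then the inequality in (ii) holds, and $\varphi_n\to\varphi$ KS-strongly by Lemma \ref{L:KS} (i).
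\end{proof}

\begin{proposition}\label{P:liminf}
If $\varphi_n\to\varphi$ KS-weakly, then $\mathcal{Q}^\alpha(\varphi)\leq\liminf_{n\to\infty}\mathcal{Q}_n^\alpha(\varphi_n)$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:kernels} the bounded kernels $h_j:=\min\{j,\inf_{n\geq j}k_n\}$ increase to $k$ a.e. The form
\[q_j(\psi):=\int_\Gamma\int_\Gamma(\psi(x)-\psi(y))^2\,h_j(x,y)\,\mu(dx)\mu(dy)\]
is convex and continuous on $L^2(\Gamma,\mu)$, hence weakly lower semicontinuous. Since $h_j\leq k_n$ for $n\geq j$, Lemma \ref{L:KS} (ii) and \eqref{E:pullback} give
\[q_j(\varphi)\leq\liminf_{n\to\infty}q_j(\varphi_n\circ T_n)\leq\liminf_{n\to\infty}\mathcal{Q}_n^\alpha(\varphi_n).\]
By monotone convergence $q_j(\varphi)\to\mathcal{Q}^\alpha(\varphi)$ as $j\to\infty$.
\end{proof}

This completes the proof of Theorem \ref{T:main}.

\begin{remark}\label{R:counter}
Condition \eqref{E:symbol} cannot replace Assumption \ref{A:sigma}, even under all the geometric hypotheses of \cite{CHL}. Let $\Gamma$ be the unit circle, $\mu$ the normalized arc length, $\mathcal{I}_n$ a partition into $2^{n+1}$ equal arcs and $\alpha=d=s=1$. Put $\sigma_1(x,r):=r$ for $x\in\Gamma$ and $\sigma_1(x,r):=2r$ for $x\notin\Gamma$. Then \eqref{E:symbol} holds. Since $\mu_n(\Gamma)=0$, the forms $\mathcal{Q}_n^1$ are the same as for the function $(x,r)\mapsto2r$, to which Proposition \ref{P:limsup} (i) applies. For non-constant $u\in\lip(\Gamma)$ it follows that
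\[\lim_{n\to\infty}\mathcal{Q}_n^1(\Phi_nu)=\tfrac12\,\mathcal{Q}^1(u)<\mathcal{Q}^1(u).\]
But $\Phi_nu\to u$ KS-weakly by \eqref{E:uniform} and Lemma \ref{L:KS} (i), so the $\liminf$-inequality fails.
\end{remark}

\appendix

\section{Density of Lipschitz functions}\label{S:Density}

The argument is the usual smoothing by local averages.

\begin{proof}[Proof of Lemma \ref{L:density}]
Set $\gamma:=2\alpha-2+d>0$. By \eqref{E:scaling} and \eqref{E:symbol},
\begin{equation}\label{E:sigmascaling}
c^{-1}\Big(\frac Rr\Big)^\gamma\leq\frac{\sigma_\alpha(x,R)}{\sigma_\alpha(x,r)}\leq c\,\Big(\frac Rr\Big)^{2-\beta},\quad x\in\Gamma,\quad0<r\leq R\leq D,
\end{equation}
and $\sigma_\alpha$ is bounded on $\Gamma\times(0,D]$. The doubling property in \eqref{E:mass} and \eqref{E:symbol} give $k(x,y)\leq c\,k(y,x)$. Let $0<\varepsilon\leq D/2$. Again by doubling, the integral of $\mu(B(x,|x-y|))^{-1}\mu(dy)$ over an annulus $2^i\varepsilon\leq|x-y|<2^{i+1}\varepsilon$ is at most $c$. Summing over $i\in\mathbb{Z}$ and using \eqref{E:sigmascaling}, we obtain
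\begin{equation}\label{E:annuli}
\int_\Gamma\min\Big\{1,\frac{|x-y|^2}{\varepsilon^2}\Big\}\,k(x,y)\,\mu(dy)\leq\frac{c}{\sigma_\alpha(x,\varepsilon)}\Big(\sum_{i<0}2^{i\beta}+\sum_{i\geq0}2^{-i\gamma}\Big)\leq\frac{c}{\sigma_\alpha(x,\varepsilon)}.
\end{equation}

For $x,z\in\Gamma$ let $\chi(x,z):=\max\{0,1-|x-z|/\varepsilon\}$ and $m(x):=\int_\Gamma\chi(x,z)\mu(dz)$, and define
\[u_\varepsilon(x):=\frac1{m(x)}\int_\Gamma\chi(x,z)\varphi(z)\,\mu(dz),\qquad G(x):=\Big(\fint_{B(x,2\varepsilon)}(\varphi(z)-\varphi(x))^2\mu(dz)\Big)^{1/2}.\]
If $|x-y|<\varepsilon$, then $m(y)\geq\frac12\mu(B(y,\varepsilon/2))\geq c^{-1}\mu(B(x,2\varepsilon))$. In particular, $m$ is bounded away from zero, so $u_\varepsilon\in\lip(\Gamma)$, and $f:=\varphi-u_\varepsilon$ satisfies $|f|\leq c\,G$. For $|x-y|<\varepsilon$ we also have
\[|u_\varepsilon(y)-u_\varepsilon(x)|=\frac1{m(y)}\Big|\int_\Gamma(\chi(y,z)-\chi(x,z))(\varphi(z)-u_\varepsilon(x))\,\mu(dz)\Big|\leq c\,\frac{|x-y|}{\varepsilon}\,G(x),\]
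because the first factor of the integrand vanishes outside $B(x,2\varepsilon)$ and is bounded by $|x-y|/\varepsilon$, while the second is bounded by $|\varphi(z)-\varphi(x)|+c\,G(x)$. Consequently, for all $x,y\in\Gamma$,
\[|f(x)-f(y)|\leq\mathbf{1}_{\{|x-y|<\varepsilon\}}|\varphi(x)-\varphi(y)|+c\min\Big\{1,\frac{|x-y|}{\varepsilon}\Big\}(G(x)+G(y)).\]
Let $I(\varepsilon)$ be the part of the integral \eqref{E:Q} over $\{|x-y|<2\varepsilon\}$. We square the last estimate, integrate it against $k$, and use $k(x,y)\leq c\,k(y,x)$ and \eqref{E:annuli}. Together with $|f|\leq c\,G$ and the boundedness of $\sigma_\alpha$ this yields
\[\|f\|^2+\mathcal{Q}^\alpha(f)\leq c\,I(\varepsilon)+c\int_\Gamma\frac{G(x)^2}{\sigma_\alpha(x,\varepsilon)}\,\mu(dx)\leq c\,I(\varepsilon).\]
The last step holds since, by \eqref{E:sigmascaling}, $\big(\sigma_\alpha(x,\varepsilon)\mu(B(x,2\varepsilon))\big)^{-1}\leq c\,k(x,z)$ whenever $0<|x-z|<2\varepsilon$. As $\mathcal{Q}^\alpha(\varphi)$ is finite, dominated convergence gives $I(\varepsilon)\to0$ for $\varepsilon\to0$.
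\end{proof}

\section{Convergence along varying Hilbert spaces}\label{S:Notions}

The following notions are due to Kuwae and Shioya, \cite[Section 2]{KS03}; we use them in the same form as \cite{CHL}. Let $H$ and $H_n$ be separable Hilbert spaces and let $\Phi_n:\mathcal{C}\to H_n$ be linear maps on a dense subspace $\mathcal{C}\subset H$. The spaces $H_n$ \emph{converge to $H$ with identification maps $\Phi_n$} if $\|\Phi_nu\|_{H_n}\to\|u\|_H$ for all $u\in\mathcal{C}$.

In this situation, elements $\varphi_n\in H_n$ converge to $\varphi\in H$ \emph{KS-strongly} if there are $u_j\in\mathcal{C}$ with $u_j\to\varphi$ in $H$ and $\lim_j\limsup_n\|\varphi_n-\Phi_nu_j\|_{H_n}=0$. They converge \emph{KS-weakly} if $\langle\varphi_n,\psi_n\rangle_{H_n}\to\langle\varphi,\psi\rangle_H$ whenever $\psi_n\to\psi$ KS-strongly.

Quadratic forms $Q_n:H_n\to[0,+\infty]$ converge to $Q:H\to[0,+\infty]$ in the \emph{KS-generalized Mosco sense} if
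\begin{enumerate}
\item[(i)] $Q(\varphi)\leq\liminf_nQ_n(\varphi_n)$ whenever $\varphi_n\to\varphi$ KS-weakly, and
\item[(ii)] every $\varphi\in H$ is the KS-strong limit of elements $\varphi_n\in H_n$ with $\limsup_nQ_n(\varphi_n)\leq Q(\varphi)$.
\end{enumerate}

\end{document}
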